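\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathbb M}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\ }

\begin{document}
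\title{Global well-posedness of the compressible Ericksen-Leslie system in dimension one for finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the compressible Ericksen-Leslie system in one dimension has exactly one global weak solution for any initial data of finite energy, with vacuum and unbounded density allowed. The solution satisfies the energy equality, depends continuously on the data, has bounded density for $t>0$, and converges exponentially to equilibrium. The results hold for sphere-valued directors, all $\gamma\ge1$, all positive Frank constants and all strictly dissipative Leslie coefficients.
\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules have a preferred direction near each point. In the continuum theory of Ericksen \cite{E} and Leslie \cite{L}, this direction is a unit vector field. It is carried and rotated by the flow, and it acts back on the flow through elastic and viscous stresses.

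For a compressible material, the density $\rho\ge0$, the velocity $\bu\in\R^3$ and the director $\n\in\mathbb S^2$ satisfy (see \cite{GHW})
\begin{equation}\label{EL3}
\begin{cases}
\rho_t+\nabla\cdot(\rho\bu)=0,\\
\rho\dot\bu+\nabla(\rho^\gamma-W)=\nabla\cdot\sigma-\nabla\cdot\big((\nabla\n)^T\frac{\partial W}{\partial\nabla\n}\big),\\
\bg+\frac{\partial W}{\partial\n}-\nabla\cdot\frac{\partial W}{\partial\nabla\n}=\lambda\n.
\end{cases}
\end{equation}
The dot stands for $\partial_t+\bu\cdot\nabla$, the multiplier $\lambda$ enforces $|\n|=1$, and $W$ is the Oseen-Frank density,
\[
2W=K_1({\rm div}\,\n)^2+K_2(\n\cdot{\rm curl}\,\n)^2+K_3|\n\times{\rm curl}\,\n|^2+(K_2+K_4)[{\rm tr}(\nabla\n)^2-({\rm div}\,\n)^2].
\]
Write $D$ and $\omega$ for the symmetric and skew parts of $\nabla\bu$, and $N=\dot\n-\omega\n$. The kinematic transport and the Leslie stress are
\begin{align*}
\bg={}&\gamma_1N+\gamma_2D\n-\gamma_2(\n^TD\n)\n,\qquad \gamma_1=\alpha_3-\alpha_2,\quad\gamma_2=\alpha_6-\alpha_5,\\
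\sigma={}&\alpha_0(\n^TD\n)\mathbb I+\alpha_1(\n^TD\n)\n\otimes\n+\alpha_2N\otimes\n+\alpha_3\n\otimes N+\alpha_4D\\
&+\alpha_5(D\n)\otimes\n+\alpha_6\n\otimes(D\n)+\alpha_7({\rm tr}D)\mathbb I+\alpha_8({\rm tr}D)\n\otimes\n.
\end{align*}

Most large data results concern a simplified system, which has a Newtonian stress and one elastic constant. In dimension one, strong solutions of that system were obtained by Ding, Lin, Wang and Wen \cite{DLWW}, and weak solutions with $\rho_0\in L^\gamma$ by Ding, Wang and Wen \cite{DWW}. The large time behavior of its regular solutions without vacuum is studied in \cite{WLQ}. See \cite{LLW} for weak solutions in dimension three and \cite{YDJ} for weak-strong uniqueness.

The work closest to ours is that of Gong, Huang and Wang \cite{GHW}, who kept the general Leslie stress in dimension one. They constructed a global weak solution with $\rho\in L^{2\gamma}$ from any data of finite energy. They assumed that $\gamma>1$, that $K_1=K_2=K_3$, that $\n$ lies on the equator, and that the $\alpha_j$ satisfy a list of conditions which includes
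\begin{equation}\label{old}
\gamma_2=\alpha_2+\alpha_3,\quad\gamma_1>0,\quad\alpha_4>0,\quad\alpha_4+\alpha_7>\beta_1\ge0,\quad\beta_2>\beta_3\ge0.
\end{equation}
Here $\beta_1=\alpha_1+\gamma_2^2/\gamma_1$, $\beta_2=2\alpha_4+\alpha_5+\alpha_6-\gamma_2^2/\gamma_1$ and $\beta_3=\alpha_0+\alpha_1+\alpha_5+\alpha_6+\alpha_8$, and the first identity is Parodi's relation. To our knowledge, neither uniqueness nor any pointwise bound on the density was known for these solutions.

For the compressible Navier-Stokes equations in one dimension, pointwise control of the density goes back to Kazhikhov and Shelukhin \cite{KS}. Hoff and Smoller \cite{HS} showed that weak solutions do not form vacuum. Uniqueness for rough data was proved by Zlotnik and Amosov \cite{ZA} for densities bounded above and below, by Tan, Wang and Zhang \cite{TWZ} for bounded densities and $H^1$ initial velocities in a class with $u_x\in L^1_tL^\infty_x$, and by Li, Qu and Zhang \cite{LQZ} for continuous densities. In these works the viscosity is a scalar.

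\subsection{One dimensional model and statement of main results}

Let the unknowns depend only on $x=x_1\in(0,1)$ and $t$. We keep all components of $\bu$ and $\n$, and write $u=\bu\cdot e_1$ and $Q_T=(0,1)\times(0,T)$. Then \eqref{EL3} reads
\begin{equation}\label{EL}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho\bu)_t+(\rho u\bu)_x+(\rho^\gamma+W)_xe_1=(\sigma e_1)_x,\\
\bg+W_{\n}-(W_{\n_x})_x=\lambda\n,
\end{cases}
\end{equation}
and we prescribe
\begin{equation}\label{data}
(\rho,\rho\bu,\n)|_{t=0}=(\rho_0,\sqrt{\rho_0}\,\bv_0,\n_0),\qquad \bu=\n_x=0\ \mbox{ at }x=0,1.
\end{equation}
Our only assumption on the Leslie coefficients is strict dissipativity. With $\sigma$ and $\bg$ evaluated at $\nabla\bu=\xi\otimes e_1$ and $\dot\n=\zeta$, this means
\begin{equation}\label{H}
\mathcal Q_\n(\xi,\zeta):=\xi\cdot\sigma e_1+\zeta\cdot\bg>0\quad\mbox{for all }\n\in\mathbb S^2,\ \ 0\ne(\xi,\zeta)\in\R^3\times T_\n\mathbb S^2.
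\end{equation}
Set $\Psi(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $\Psi(\rho)=\rho\log\rho-\rho+1$ if $\gamma=1$. The energy and the dissipation are
\[
\E=\int_0^1\Big(\frac12\rho|\bu|^2+\Psi(\rho)+W\Big),\qquad\D=\int_0^1\mathcal Q_\n(\bu_x,\dot\n).
\]
The energy space $\X$ consists of the triples $U=(\rho,\bv,\n)$ with $\rho\ge0$, $\Psi(\rho)\in L^1$, $\bv\in L^2$, $\bv=0$ on $\{\rho=0\}$, and $\n\in H^1((0,1);\mathbb S^2)$. Here $\bv$ stands for $\sqrt\rho\,\bu$. Its metric is
\[
\|\rho-\tilde\rho\|_{L^1}+\|\Psi(\rho)-\Psi(\tilde\rho)\|_{L^1}+\|\bv-\tilde\bv\|_{L^2}+\|\n-\tilde\n\|_{H^1}.
\]
For $\gamma>1$ this gives the topology of $L^\gamma\times L^2\times H^1$. The energy of $U_0=(\rho_0,\bv_0,\n_0)$ is denoted by $\E_0$.

\begin{definition}\label{def}
Let $U_0\in\X$. We call $(\rho,\bu,\n)$ a weak solution of \eqref{EL}--\eqref{data} on $Q_T$ if
\begin{itemize}
\item[(1)] $\rho\ge0$, $|\n|=1$, and
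\begin{gather*}
\rho\in L^\infty(0,T;L^\gamma),\quad\rho|\bu|^2\in L^\infty(0,T;L^1),\quad\bu\in L^2(0,T;H^1_0),\\
\n\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\quad\n_t\in L^2(Q_T);
\end{gather*}
\item[(2)] the first two equations, with their initial values, hold against test functions in $C_c^\infty((0,1)\times[0,T))$, the third holds a.e., and $\n$ satisfies \eqref{data} in the sense of traces.
\end{itemize}
\end{definition}

This is the class used in \cite{GHW}, except that we do not ask for an energy inequality. Our main result is the following.

\begin{theorem}\label{main}
Assume $\gamma\ge1$, $K_1,K_2,K_3>0$ and \eqref{H}. Let $U_0\in\X$ and $0<T<\infty$.
\begin{itemize}
\item[(1)] The problem \eqref{EL}--\eqref{data} has exactly one weak solution on $Q_T$.
\item[(2)] $U=(\rho,\sqrt\rho\,\bu,\n)$ belongs to $C([0,T];\X)$, and
\begin{equation}\label{EE}
\E(t)+\int_0^t\D=\E_0\qquad\mbox{for all }t\in[0,T].
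\end{equation}
\item[(3)] If $U_0^j\to U_0$ in $\X$, then $U^j\to U$ in $C([0,T];\X)$ and $\bu^j\to\bu$ in $L^2(0,T;H^1_0)$.
\end{itemize}
\end{theorem}

Uniqueness includes the velocity inside the vacuum. The next theorem describes the solution. Dependence of constants on $\gamma$, $K_j$ and $\alpha_j$ is understood throughout.

\begin{theorem}\label{second}
The global solution given by Theorem \ref{main} has the following properties.
\begin{itemize}
\item[(1)] The field $u$ has a unique flow $X(y,t)$, and $X(\cdot,t)$ is an absolutely continuous homeomorphism of $[0,1]$. For $t\le T$ and a.e. $y$, with $C=C(\E_0,T)$,
\begin{equation}\label{J}
C^{-1}\le\frac{X_y(y,t)}{1+t^{1/\gamma}\rho_0(y)}\le C,\qquad\rho(X(y,t),t)\,X_y(y,t)=\rho_0(y).
\end{equation}
\item[(2)] $\rho\in L^{2\gamma}(Q_T)$. For $2\gamma<q<\infty$, one has $\rho\in L^q(Q_T)$ if and only if $\rho_0\in L^{q-\gamma}$.
\item[(3)] $\|\rho^\gamma(t)\|_{L^\infty}+\|\bu_x(t)\|_{L^\infty}+\|\n_{xx}(t)\|_{L^\infty}\le C(\E_0)(1+t^{-1})$ for all $t>0$.
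\item[(4)] If $\bar\rho=\int_0^1\rho_0>0$, there are a constant vector $\n_\infty\in\mathbb S^2$ and constants $c,C>0$, the latter depending only on $\E_0$ and $\bar\rho$, such that
\[
\|\rho(t)-\bar\rho\|_{L^2}+\|\sqrt\rho\,\bu(t)\|_{L^2}+\|\n(t)-\n_\infty\|_{H^1}\le Ce^{-ct},\qquad t\ge1.
\]
\end{itemize}
\end{theorem}

These results contain the theorem of \cite{GHW}. Indeed, \eqref{old} implies \eqref{H} by Lemma \ref{coef}. Also, \eqref{EL} is invariant under $(u_3,n_3)\mapsto(-u_3,-n_3)$, so by uniqueness the condition $u_3=n_3=0$ persists in time. Since \eqref{H} is an open condition on the $\alpha_j$, it requires neither Parodi's relation nor a sign of $\beta_1$ or $\beta_3$. Theorem \ref{second} shows that the exponent $2\gamma$ in \cite{GHW} is optimal, and that vacuum is neither created nor destroyed in finite time.

As in \cite{GHW}, we invert the viscosity matrix to express $u_x$ through the stress. As in \cite{KS}, we write the stress as the material derivative of a bounded potential. Because the viscosity depends on $\n$, the resulting expression is not an exact derivative along particle paths. Our main observation is that its time integral is still bounded, for every weak solution, as an integral of the type considered by Young \cite{Y}. This gives \eqref{J}, and with it Lagrangian coordinates that remain valid in the vacuum; for strong solutions such coordinates were used in \cite{Li}. We then construct a solution which satisfies time-weighted estimates in the spirit of Hoff \cite{Ho}, and compare it with an arbitrary weak solution. In this comparison the pressure may be of size $1/t$, which is too large for Gronwall's inequality. It is handled by the identity \eqref{pid}.

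Section 2 puts \eqref{EL} in a form that covers all Frank constants. Section 3 contains the estimates valid for every weak solution, and Section 4 constructs solutions for smooth data. Existence, uniqueness and Theorem \ref{second} are proved in Sections 5, 6 and 7.

\section{Reduction of the model in one dimension}

For fields depending only on $x$ and $t$, the saddle-splay term vanishes and
\[
2W=K_1(e_1\cdot\n_x)^2+K_2\big(\n\cdot(e_1\times\n_x)\big)^2+K_3|\n\times(e_1\times\n_x)|^2\ge\min_{j\le3}K_j\,|\n_x|^2.
\]
The elastic force in \eqref{EL3} is $-(\n_x\cdot W_{\n_x})_xe_1=-2W_xe_1$. This gives \eqref{EL}.

\begin{lemma}\label{coef}
The conditions \eqref{old} imply \eqref{H}.
\end{lemma}

\pf We have $\sigma:\omega=-\bg\cdot\omega\n$, so $\mathcal Q=\sigma:D+\bg\cdot N$. After a rotation about $e_1$, let $\n=(\cos\theta,\sin\theta,0)$. Put $s=\n^TD\n=\xi_1\cos^2\theta+\xi_2\cos\theta\sin\theta$. Then
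\[
|D|^2=\xi_1^2+\tfrac12(\xi_2^2+\xi_3^2),\qquad|D\n|^2=s\xi_1+\tfrac14(\xi_2^2+\xi_3^2\cos^2\theta).
\]
Parodi's relation gives
\[
\mathcal Q=\frac{|\bg|^2}{\gamma_1}+\beta_1(s^2-s\xi_1)+\beta_3s\xi_1+(\alpha_4+\alpha_7)\xi_1^2+\frac{\beta_2}4\xi_2^2+\frac{\beta_2\cos^2\theta+2\alpha_4\sin^2\theta}4\xi_3^2.
\]
Since $s^2-s\xi_1\ge-\xi_1^2/4$ and $s\xi_1\ge-\xi_2^2/4$, this is positive for $\xi\ne0$. For $\xi=0$ it equals $\gamma_1|\zeta|^2$. \eop

The quadratic form $2W(\n,\cdot)$ is a smooth Riemannian metric on $\mathbb S^2$. By Nash's theorem \cite{N}, every smooth compact Riemannian manifold has a smooth isometric embedding into some $\R^L$. Let $\iota:\mathbb S^2\to\N\subset\R^L$ be such an embedding for this metric, and set
\[
\bd=\iota(\n),\qquad h=\bd_x,\qquad r=\dot\bd,\qquad p=\rho^\gamma,\qquad S=\sigma e_1-(p+W)e_1.
\]
Then $W=\frac12|h|^2$. Let $\pi\in C_c^\infty(\R^L;\R^L)$ agree near $\N$ with the nearest point projection. The normal part of $h_x$ is $\nabla^2\pi(\bd)(h,h)$. Computing the first variation of $\int W$ in both variables, we see that the director equation says $\bg\cdot\zeta=h_x\cdot d\iota(\zeta)$ for all $\zeta\in T_\n\mathbb S^2$.

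Define a linear map $\LL(\bd)$ of $\R^3\times T_\bd\N$ by
\[
(\xi',d\iota(\zeta'))\cdot\LL(\bd)(\xi,d\iota(\zeta))=\xi'\cdot\sigma e_1+\zeta'\cdot\bg,
\]
with $\sigma,\bg$ as in \eqref{H}. Let it act as the identity on the normal space of $\N$. Extend it as $\LL\circ\pi$ near $\N$, and interpolate with the identity matrix farther away. By \eqref{H}, $\LL$ is uniformly positive definite on $\R^{3+L}$, although in general not symmetric. The system \eqref{EL} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\rho_t+(\rho u)_x=0,\qquad(\rho\bu)_t+(\rho u\bu)_x=S_x,\\
\big(S+(p+\frac12|h|^2)e_1,\ h_x-\nabla^2\pi(\bd)(h,h)\big)=\LL(\bd)(\bu_x,r),
\end{cases}
\end{equation}
with $\bd\in\N$, and $\D=\int_0^1(\bu_x,r)\cdot\LL(\bd)(\bu_x,r)$.

We use the last line of \eqref{sys} in two ways. Put
\[
w=(\bu,h),\qquad\Sigma=(S,r),
\]
so that $w=0$ at $x=0,1$. The diagonal blocks of $\LL$ are positive definite. Inverting the first gives
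\begin{equation}\label{ux}
u_x=f(\bd)\cdot\Sigma+a(\bd)\big(p+\tfrac12|h|^2\big),\qquad a\ge a_0>0.
\end{equation}
Inverting the second shows that the last line of \eqref{sys} is equivalent to
\begin{equation}\label{const}
\Sigma=\K(\bd)w_x+\mathcal R(\bd,h)-pe_1,
\end{equation}
where $\mathcal R$ is quadratic in $h$. Here $\K(\xi,\zeta')=(\xi',\zeta)$ exactly when $\LL(\xi,\zeta)=(\xi',\zeta')$. The matrix $\K$ is uniformly positive definite, because
\[
\xi\cdot\xi'+\zeta\cdot\zeta'\ge c(|\xi|^2+|\zeta|^2)\ge c'(|\xi|^2+|\zeta'|^2).
\]
The functions $f,a,\K$ and the coefficients of $\mathcal R$ are smooth, and they are bounded together with their derivatives.

\section{A priori estimates}

In this section $(\rho,\bu,\n)$ is an arbitrary weak solution. Let $M$ be a bound for $\E_0$ and for the norms in Definition \ref{def}. Constants depend only on $M$ and $T$. We write $\|\cdot\|_q$ for the norm of $L^q((0,1),dx)$. Note that
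\begin{equation}\label{hinf}
\|h\|_4^4\le C\|h\|_\infty^2\le C\|h_x\|_2,\qquad\|u\|_\infty\le\|u_x\|_2.
\end{equation}
Hence $|h|^2$, $r$ and $S+pe_1$ are bounded in $L^2(Q_T)$. Introduce the potentials
\[
\mu=\int_0^x\rho_0-\int_0^t\rho u,\qquad\Phi=\int_0^x\sqrt{\rho_0}\,\bv_0+\int_0^t(S-\rho u\bu),\qquad Z=(\Phi,\bd).
\]
The weak formulation gives
\begin{equation}\label{pot}
\mu_x=\rho,\quad\dot\mu=0,\qquad Z_x=(\rho\bu,h),\quad\dot Z=\Sigma.
\end{equation}
Thus $\mu$ and $Z$ are bounded in $H^1(0,T;L^1)\cap L^\infty(0,T;W^{1,1})$, and in particular in $L^\infty(Q_T)$. By reflection and mollification, they are limits of smooth functions in $H^1(0,T;L^1)\cap L^2(0,T;W^{1,1})$. Since $u\in L^2(0,T;L^\infty)$, the material derivatives then converge in $L^1(Q_T)$. This justifies the chain rules used below.

\begin{lemma}\label{pressure}
Every weak solution satisfies $\|p\|_{L^2(Q_T)}\le C$.
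\end{lemma}

\pf Extend $u$ by zero, and let $u^*$ be the uncentered maximal function of $u_x$ in $x$. Then $|u(x)-u(z)|\le|x-z|u^*(x)$, $|u_x|\le u^*$, and $\|u^*\|_2\le C\|u_x\|_2$ by the Hardy-Littlewood theorem. For $0<\delta<\frac12$ let
\[
\chi(x)=\min\{1,x/\delta,(1-x)/\delta\},\qquad\beta(s)=\frac{s^\gamma}{1+\delta s^\gamma}.
\]
We have $|\chi'u|\le\chi u^*$ and $0\le s\beta'\le\gamma\beta$, and $\beta,\beta'$ are bounded. The zero extension of $\varrho=\chi\rho$ satisfies $\varrho_t+(\varrho u)_x=\chi'\rho u$ on $\R\times(0,T)$.

Let $\eta$ be the probability density proportional to $(1+x^2)^{-1}$, and let $\varrho_\ve=\eta_\ve*\varrho$ with $\eta_\ve=\ve^{-1}\eta(\cdot/\ve)$. Then
\[
\dot\varrho_\ve=\int\eta_\ve'(x-z)\big(u(x)-u(z)\big)\varrho(z)\,dz+\eta_\ve*(\chi'\rho u).
\]
Since $|x\eta_\ve'|\le2\eta_\ve$, the integral is at most $2u^*\varrho_\ve$ in absolute value. So $b_\ve=\beta(\varrho_\ve)$ satisfies
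\[
|\dot b_\ve|\le2\gamma u^*b_\ve+\beta'(\varrho_\ve)|\eta_\ve*(\chi'\rho u)|,\qquad\|b_\ve\|_1\le C.
\]
From $\dot\Phi_1=S_1$ we obtain
\[
\iint b_\ve p=\iint b_\ve(S_1+p)+\iint(\dot b_\ve+u_xb_\ve)\Phi_1-\Big[\int_0^1b_\ve\Phi_1\Big]_0^T.
\]
Let $\ve\to0$ and put $b=\beta(\varrho)\le p$. Since $\beta'(\varrho)|\chi'\rho u|\le\gamma bu^*$, we find
\[
\|b\|^2_{L^2(Q_T)}\le\iint bp\le C+C\|b\|_{L^2(Q_T)}.
\]
The constant does not depend on $\delta$, and the lemma follows as $\delta\to0$. \eop

From now on we write $k(t)=1+\|w_x\|_2^2+\|p\|_2^2$. Then
\begin{equation}\label{k}
\int_0^Tk\le C,\qquad\|\Sigma\|_2^2+\|h\|_\infty^4\le Ck.
\end{equation}
A \emph{trajectory} is an absolutely continuous curve $X:[0,T]\to[0,1]$ with $X'=u(X,t)$ a.e. By Carath\'eodory's existence theorem, at least one trajectory passes through each point of $\overline{Q_T}$. The minimum and the maximum of two trajectories are trajectories.

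\begin{lemma}\label{flow}
Exactly one trajectory passes through each point of $\overline{Q_T}$. The resulting flow $X(\cdot,t)$ is an absolutely continuous homeomorphism of $[0,1]$, it satisfies \eqref{J} with $C=C(M,T)$, and $p\le C/t$.
\end{lemma}

\pf Let $X_1\le X_2$ be trajectories. For $0\le\ve\le1$ consider
\[
I_\ve(t)=[(1-\ve)X_1(t),\ (1-\ve)X_2(t)+\ve]\subset[0,1].
\]
Let $\ell_\ve$ be its length, and $\ell=\ell_0$. Then $I_0\subset I_\ve$ and $\ve\le\ell_\ve\le\ell+\ve$. Denote the average over $I_\ve$ by $\av\cdot_\ve$.

\step1 \emph{Derivatives of averages.} As long as $\ell_\ve>0$, we have $\av Z_\ve'=\av{Z_t+\hat uZ_x}_\ve$, where $\hat u$ is the affine function with values $(1-\ve)u(X_i,t)$ at the endpoints of $I_\ve$. On $I_\ve$,
\[
|\hat u-u|\le\int_{I_\ve}|u_x|+\ve\|u\|_\infty\le2\ell_\ve^{1/2}\|u_x\|_2.
\]
Therefore
\begin{equation}\label{avg}
\big|\av Z_\ve'-\av{\dot Z}_\ve\big|\le2\ell_\ve^{-1/2}\|u_x\|_2\int_{I_\ve}|Z_x|.
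\end{equation}
The same holds for $\mu$. When $X_1=X_2$ it gives $|\av\mu_\ve'|\le2\|u_x\|_2\|\rho\|_{L^2(I_\ve)}$, which tends to zero in $L^1(0,T)$ by Lemma \ref{pressure}. So $\mu$ is constant along every trajectory. For any pair $X_1\le X_2$, and $t$ outside a fixed null set, it follows that
\begin{equation}\label{mass}
\int_{I_0(t)}\rho=\int_{I_0(0)}\rho_0=:m.
\end{equation}

\step2 \emph{The Young integral.} Suppose $\ell>0$ on $[s,t]$. Put $F=f(\bd)$, $F_*(\tau)=F(X_1(\tau),\tau)$ and $z_\ve=\av Z_\ve$. We claim that
\begin{equation}\label{young}
\psi(t):=\int_s^tF_*\cdot z_0'\,d\tau\quad\mbox{satisfies}\quad|\psi(t)|\le C,
\end{equation}
with $C$ independent of $s$, $t$ and the trajectories.

Since $F_x=0$ at $x=0,1$, the even extension of $F$ to $(-1,2)$ has $F_t,F_{xx}\in L^2_{x,t}$ and $F_x\in L^\infty_tL^2_x$. For $j\ge0$, let $F_j(\tau)$ be its average over $|x-X_1(\tau)|<2^{-j}$. The linear Taylor term has average zero, so
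\[
|F_j-F_*|\le C\min\{2^{-j/2},\,2^{-3j/2}\|F_{xx}\|_2\},\qquad|F_j'|\le C2^{j/2}(\|F_t\|_2+\|u\|_\infty).
\]
With norms taken over $(s,t)$, the differences $\Delta_j=F_{j+1}-F_j$ thus satisfy
\[
\|\Delta_j\|_{L^2}\le C2^{-3j/2},\qquad\|\Delta_j\|_{L^\infty}\le C2^{-j/2},\qquad\|\Delta_j'\|_{L^2}\le C2^{j/2}.
\]
On the other hand $|z_\ve|\le C$, and \eqref{avg} and \eqref{k} give $\|z_\ve'\|_{L^2}\le C\ve^{-1/2}$. Moreover,
\[
|z_\ve-z_0|\le\frac{\ve}{\ell_\ve}\int_{I_\ve}|Z_x|\le\ve^{1/4}\|Z_x\|_{4/3}\le C\ve^{1/4}\big(1+\|\rho\|_2^{1/2}\big),
\]
so $\|z_\ve-z_0\|_{L^2}\le C\ve^{1/4}$. Choose $\ve=2^{-8j/3}$. Then
\[
\Big|\int_s^t\Delta_j\cdot z_0'\Big|=\Big|\int_s^t\Delta_j\cdot z_\ve'+\big[\Delta_j\cdot(z_0-z_\ve)\big]_s^t-\int_s^t\Delta_j'\cdot(z_0-z_\ve)\Big|\le C2^{-j/6}.
\]
One integration by parts bounds $\int_s^tF_0\cdot z_0'$. Since $F_j\to F_*$ uniformly and $z_0'\in L^1(s,t)$, summing over $j$ proves \eqref{young}.

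\step3 \emph{A differential inequality for $\ell$.} On $[s,t]$ we have $(\log\ell)'=\av{u_x}_0$, into which we insert \eqref{ux}. Since $|F-F_*|\le C\ell^{1/2}$ on $I_0$,
\[
|\av{(F-F_*)\cdot\Sigma}_0|\le C\|\Sigma\|_2\le Ck.
\]
Next, $\int_{I_0}|Z_x|\le C(m^{1/2}+\ell^{1/2})$, and $(m/\ell)^\gamma\le\av p_0$ by Jensen's inequality. So \eqref{avg} gives
\[
|F_*\cdot(\av\Sigma_0-z_0')|\le C\|u_x\|_2\big(1+(m/\ell)^{1/2}\big)\le\frac{a_0}2\av p_0+Ck.
\]
Together with $\|h\|_\infty^2\le Ck$, these estimates yield
\begin{equation}\label{logl}
\frac{a_0}2\av p_0-Ck\le(\log\ell-\psi)'\le C\av p_0+Ck.
\end{equation}

\step4 \emph{Conclusion.} The functions $\ell_\pm(\tau)=\ell(\tau)\exp(-\psi(\tau)\pm C\int_s^\tau k)$ are comparable to $\ell$, by \eqref{k} and \eqref{young}. The left inequality in \eqref{logl} gives $(\ell_+^\gamma)'\ge cm^\gamma$. Hence $\ell$ stays positive once it is positive, and
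\begin{equation}\label{lower}
\ell(t)\ge c\big(\ell(0)+t^{1/\gamma}m\big).
\end{equation}
This also holds if $\ell(0)=0$, since then $m=0$. Any subinterval of $[0,1]$ equals $I_0(t)$ for some pair of trajectories. So \eqref{mass} and \eqref{lower} imply $\rho\le Ct^{-1/\gamma}$.

It follows that $\av p_0\le C\tau^{1/\gamma-1}m/\ell$ at time $\tau$. The right inequality in \eqref{logl} now gives $\ell_-'\le C\tau^{1/\gamma-1}m$. Thus
\begin{equation}\label{upper}
\ell(t)\le C\big(\ell(s)+t^{1/\gamma}m\big)\qquad\mbox{if }\ell>0\mbox{ on }[s,t].
\end{equation}
If $\ell(0)=0<\ell(t)$, then $m=0$, and letting $s$ decrease to the last zero of $\ell$ gives a contradiction. So $\ell$ is either never zero or identically zero. Applied to the minimum and maximum of two trajectories that meet, this proves uniqueness. The other assertions follow from \eqref{mass}, \eqref{lower} and \eqref{upper} with $s=0$. \eop

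We can now pass to the Lagrangian variables $(y,t)$. Put $J=X_y$, and use the same letter for a function and for its composition with $X$. Thus $dx=J\,dy$ and $\partial_y=J\partial_x$. Since $J\ge c$, composition with $X$ is bounded on $L^1$. The smooth approximation above then shows that $\dot Z$ is the time derivative of $Z$ at fixed $y$. We denote this derivative by a dot or by $D_t$. From \eqref{pot} and $X=y+\int_0^tu$ we get
\begin{equation}\label{lag}
Z_y=\M w,\qquad D_t(\M w)=\Sigma_y,\qquad J=1+\int_0^tu_y,\qquad\M:={\rm diag}(\rho_0\mathbb I_3,\,J\mathbb I_L).
\end{equation}
In particular $J\in C([0,T];L^1)$. We take $\rho_0/J$ as the value of $\rho$ at every time.

\begin{lemma}\label{chain}
Let $0<s<T$, and let $V=(V_1,V_2)\in\R^3\times\R^L$ vanish at $y=0,1$. Suppose that $D_t(\M V)=G_y+JF$ in distributions, and that
\[
\int_s^T\!\!\int_0^1\big(J^{-1}|V_y|^2+J|V_2|^4+J|G|^2+J|F|^2\big)\,dy\,dt<\infty.
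\]
Then, in distributions on $(s,T)$,
\[
\frac12\frac d{dt}\int_0^1\M V\cdot V\,dy=\int_0^1\Big(JF\cdot V-G\cdot V_y-\frac12\dot J|V_2|^2\Big)dy.
\]
\end{lemma}

\pf On $[s,T]$ the function $J$ is comparable to the fixed weight $1+\rho_0$. The Hilbert space of functions vanishing at $y=0,1$ with $\int|V_y|^2(1+\rho_0)^{-1}dy<\infty$ embeds in $L^\infty$, and $C_c^\infty$ is dense in it. Denote mollification in time by a superscript $\ve$. Then
\[
D_t(\M V^\ve)=G_y^\ve+(JF)^\ve+(0,R_\ve),\qquad R_\ve=D_t\big(JV_2^\ve-(JV_2)^\ve\big),
\]
and we may test with $\varphi(t)V^\ve$, where $\varphi\in C_c^\infty(s,T)$.

For a.e. $y$, the commutator lemma \cite[Lemma II.1]{DL} in the variable $t$ says that $R_\ve\to0$ in $L^{4/3}_{\rm loc}(s,T)$, with norm at most $C\|\dot J\|_{L^2_t}\|V_2\|_{L^4_t}$. The function $\|\dot J\|_{L^2_t}\|V_2\|^2_{L^4_t}$ is integrable in $y$, by the Cauchy-Schwarz inequality with the weight $1+\rho_0$. So the contribution of $R_\ve$ tends to zero by dominated convergence. All other terms converge by the assumed integrability. \eop

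Take $V=w$ in this lemma. We have $D_t(J\Psi(\rho))=-p\dot J$ if $\gamma>1$. If $\gamma=1$ there is an extra term $\dot J$, whose integral is zero. Since $r$ is tangent to $\N$, every weak solution therefore satisfies
\begin{equation}\label{dE}
\frac{d\E}{dt}=-\int_0^1\Big(\Sigma\cdot w_x+\big(p+\tfrac12|h|^2\big)u_x\Big)dx=-\D\qquad\mbox{in distributions on }(0,T).
\end{equation}
Also, \eqref{sys} and \eqref{hinf} give $\|h_x\|_2\le C\D^{1/2}+C(\E)\|h_x\|_2^{1/2}$, and $\bd_t=r-uh$. So whenever \eqref{EE} holds, we may take $M=C(\E_0,T)$.

\section{Approximated solutions}

We call a weak solution \emph{strong} if $\rho_0$ and $1/\rho_0$ are bounded and, in Lagrangian variables,
\[
w_y\in L^\infty(Q_T),\qquad\dot w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0).
\]
Its energy is continuous on $[0,T]$, so \eqref{dE} gives \eqref{EE}. We first derive estimates that depend only on the energy.

\begin{lemma}\label{smooth}
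A strong solution satisfies, in Eulerian variables,
\begin{gather}
t\|w_x\|_\infty\le C,\qquad\int_0^T\Big(t\|\Sigma\|_\infty^2+t\|r_x\|_2^2+(\gamma-1)\|\Sigma\|_\infty\Big)dt\le C,\label{S1}\\
\|(w,\Sigma)\|_{L^\infty(s,T;H^1)}+\|(w,\Sigma)\|_{H^1(s,T;L^2)}\le C_s\qquad(0<s<T).\label{S2}
\end{gather}
Here $C$ depends only on $T$ and an upper bound for $\E_0$, and $C_s$ depends also on $s$.
\end{lemma}

\pf Put $Y=\int_0^1(\rho|\dot\bu|^2+|\dot h|^2)dx$ and $Y_1=\|(\dot w)_x\|_2^2$. Note that $\|\dot w\|_\infty^2\le Y_1$. By \eqref{lag},
\begin{equation}\label{Sx}
\Sigma_x=(\rho\dot\bu,\ \dot h+u_xh).
\end{equation}
Multiplying by $w$ and using \eqref{const}, we get
\[
c\|w_x\|_2^2\le CY^{1/2}+C\|w_x\|_2\big(\|p\|_2+\|h\|_4^2\big).
\]
Since $\|p\|_2^2\le\|p\|_1\|p\|_\infty\le C/t$, this and \eqref{hinf} give the first of the estimates
\begin{equation}\label{kY}
k\le C(Y^{1/2}+t^{-1}),\qquad\|\Sigma\|_\infty^2\le C(Y+k),\qquad\|w_x\|_\infty^2\le C(Y+t^{-2}).
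\end{equation}
The second follows from \eqref{Sx} and $\|\Sigma\|_\infty\le\|\Sigma\|_1+\|\Sigma_x\|_1$. The third then follows from \eqref{const}. Multiplying \eqref{Sx} by $\dot w$ gives
\begin{equation}\label{YY}
Y=-\int_0^1\big(\Sigma\cdot(\dot w)_x+u_xh\cdot\dot h\big)dx\le Ck^{1/2}Y_1^{1/2}.
\end{equation}

Next we differentiate \eqref{const} at fixed $y$. Using $\dot p=-\gamma pu_x$ and $|r|\le C(|w_x|+|h|^2)$, we find
\[
\dot\Sigma=\K(\dot w)_x+\mathcal F,\qquad|\mathcal F|\le C\big(|w_x|^2+|h|^4+p^2+|h||\dot h|\big).
\]
By \eqref{k}, \eqref{kY} and $p\le C/t$, we have $\|\mathcal F\|_2^2\le Ck(Y+t^{-2})$. Lemma \ref{chain}, applied to $D_t(\M\dot w)=\dot\Sigma_y-(0,\dot u_yh+u_y\dot h)$, gives
\[
\frac12Y'=-\int_0^1\Big(\dot\Sigma\cdot(\dot w)_x+(\dot u)_xh\cdot\dot h+\frac32u_x|\dot h|^2\Big)dx.
\]
The last two terms are bounded by $C(kYY_1)^{1/2}$. Hence $Y'+2cY_1\le Ck(Y+t^{-2})$. By \eqref{YY}, $2tY\le ct^2Y_1+Ck$. Therefore
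\[
(t^2Y)'+ct^2Y_1\le Ck(1+t^2Y).
\]
Gronwall's inequality and \eqref{YY} yield
\[
\sup_{t\le T}t^2Y+\int_0^T(t^2Y_1+tY)\,dt\le C,
\]
and then $k\le C/t$. By \eqref{Sx},
\[
\|r_x\|_2\le Y^{1/2}+Ck^{3/4},\qquad\|\Sigma_x\|_2\le Ct^{-1/(2\gamma)}Y^{1/2}+Ck^{3/4}.
\]
These bounds, \eqref{kY} and the formula for $\dot\Sigma$ prove \eqref{S2}, and all of \eqref{S1} except its last term. For that term, $\|\Sigma\|_\infty^2\le\|\Sigma\|_2^2+2\|\Sigma\|_2\|\Sigma_x\|_2$ gives
\[
\|\Sigma\|_\infty\le Ck^{5/8}+Ct^{-\frac14-\frac1{4\gamma}}k^{1/4}(tY)^{1/4}.
\]
If $\gamma>1$, this is integrable by H\"older's inequality with exponents $2,4,4$. \eop

\begin{lemma}\label{strong}
Suppose that $\rho_0,1/\rho_0\in L^\infty$, that $w_0=(\bv_0/\sqrt{\rho_0},(\bd_0)_x)\in H_0^1$ with $\bd_0=\iota(\n_0)$, and that the function $\Sigma_0$ defined by \eqref{const} lies in $H^1$. Then there is a strong solution on $Q_T$ for every $T$.
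\end{lemma}

\pf Let $C_0$ denote constants that depend only on the norms just listed. Let $C_R$ denote constants that depend also on the number $R$ below. In Steps 1 and 2 all norms are taken in $(y,t)$.

\step1 \emph{A linear problem.} Let $\mathcal B$ be the set of pairs $(\tilde w,\tilde r)$ with $\tilde w=(\tilde\bu,\tilde h)\in H^1(0,T;H_0^1)$, $\tilde w(0)=w_0$ and
\[
\|D_t\tilde w\|_{L^\infty L^2}+\|D_t\tilde w_y\|_{L^2L^2}+\|\tilde w_y\|_{L^\infty L^\infty}+\|\tilde r\|_{L^\infty L^\infty}\le R.
\]
It is nonempty for $R\ge C_0$. It is complete for the distance given by the norm $\|\tilde w\|_{L^\infty L^2}+\|\tilde w_y\|_{L^2L^2}+\|\tilde r\|_{L^2L^2}$. Assume $R\ge1$ and $RT^{1/2}\le\frac12$. Given an element of $\mathcal B$, set $J=1+\int_0^t\tilde u_y\in[\frac12,\frac32]$ and $\bd=\bd_0+\int_0^t\tilde r$, and define $\M$ as in \eqref{lag}. Consider
\begin{equation}\label{lin}
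\M\dot w=\Sigma_y+G,\qquad\Sigma=J^{-1}\K(\bd)w_y+F,\qquad w(0)=w_0,\qquad w|_{y=0,1}=0,
\end{equation}
where $F=\mathcal R(\bd,\tilde h)-(\rho_0/J)^\gamma e_1$ and $G=-(0,\tilde u_y\tilde h)$. Since $\|\tilde w_y(t)-(w_0)_y\|_{L^2}\le\frac12$, we have
\[
\|F\|_{L^\infty L^\infty}+\|G\|_{L^\infty L^2}\le C_0,\qquad\|\dot F\|_{L^\infty L^2}+\|\dot G\|_{L^2L^2}\le C_R.
\]
The matrices $\M$ and $J^{-1}\K$ are uniformly positive definite, and their time derivatives are bounded by $C_R$.

We solve \eqref{lin} by Galerkin's method, in subspaces of $H^1_0$ that contain $w_0$. Because $\Sigma_0\in H^1$, the approximations satisfy $\|\dot w(0)\|_{L^2}\le C_0$. Differentiating in time and testing with $\dot w$, we see that
\[
\mathcal Y=1+\int_0^1\M\dot w\cdot\dot w\,dy+c\int_0^t\|\dot w_y\|_{L^2}^2\quad\mbox{satisfies}\quad\mathcal Y'\le C_R(1+\|\dot G\|_{L^2})\mathcal Y.
\]
So $\mathcal Y\le C_0$ if $T$ is small in terms of $C_R$. The limit solves \eqref{lin} and obeys the same bound, and testing a difference of solutions with itself shows that it is unique. The equation gives $\|\Sigma\|_{L^\infty H^1}\le C_0$, and hence $|\Sigma|+|w_y|\le C_0$. Let $r$ consist of the last $L$ components of $\Sigma$. If we fix $R$ large in terms of $C_0$, and then $T$ small, the map $(\tilde w,\tilde r)\mapsto(w,r)$ sends $\mathcal B$ into itself.

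\step2 \emph{Contraction.} Take two elements of $\mathcal B$ at distance $\ve$, and denote differences by $\delta$. Then
\[
\M_1\delta\dot w=\delta\Sigma_y+\delta G-(\delta\M)\dot w_2,\qquad\delta\Sigma=J_1^{-1}\K(\bd_1)\delta w_y+\hat F.
\]
Since $\delta J$, $\delta\bd$ and $\delta\tilde h$ are bounded by $\ve$ in $L^\infty L^2$,
\[
\|\hat F\|_{L^\infty L^2}+\|(\delta\M)\dot w_2\|_{L^\infty L^1}+\|\delta G\|_{L^2L^2}\le C_R\ve.
\]
Testing with $\delta w$ gives $\|\delta w\|_{L^\infty L^2}+\|\delta w_y\|_{L^2L^2}+\|\delta\Sigma\|_{L^2L^2}\le C_RT^{1/2}\ve$. So the map has a fixed point for some $T=T(C_0)>0$.

\step3 \emph{The constraint.} At the fixed point, $D_t(\M w)=\Sigma_y$. In particular $D_t(Jh)=r_y$, so $\bd_y=Jh$. The map $X=y+\int_0^tu$ is bi-Lipschitz, with $X_y=J$. In the variable $x=X(y,t)$, and with $\rho=\rho_0/J$, we obtain a solution of \eqref{sys}. After decreasing $T(C_0)$, the map $\bd$ stays in the neighborhood of $\N$ where $\LL=\LL\circ\pi$.

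Let $\nu=\bd-\pi(\bd)$, which is normal to $\N$ at $\pi(\bd)$. Multiply the last line of \eqref{sys} by $(0,\nu)$. Since $\nabla\pi$ has tangential range, we get $\nu\cdot\dot\nu=\nu\cdot\nu_{xx}$. Also $\nu_x=0$ at $x=0,1$. Hence $\frac d{dt}\|\nu\|_2^2\le\|u_x\|_\infty\|\nu\|_2^2$, and $\nu=0$. We have constructed a local strong solution.

\step4 \emph{Continuation.} Suppose the solution has been continued to $[0,T^*)$ with $T^*<\infty$. By \eqref{J}, $\rho$ and $1/\rho$ are bounded up to $T^*$. By \eqref{S2}, $w$ and $\Sigma$ are bounded in $H^1$ on $(T^*/2,T^*)$. We can therefore restart at almost every time in this interval, with a uniform existence time. The two pieces together form a strong solution that extends beyond $T^*$. \eop

\section{Existence of global weak solutions}

Fix $T$ and an upper bound for the initial energies. We call a weak solution \emph{regular} if it satisfies \eqref{EE}, and also \eqref{S1}--\eqref{S2} with the constants of Lemma \ref{smooth}.

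\begin{lemma}\label{compact}
Let $U_0^j\to U_0$ in $\X$, and let $(\rho^j,\bu^j,\n^j)$ be regular solutions with data $U_0^j$. Then there is a regular solution with data $U_0$ and $U\in C([0,T];\X)$ such that, along a subsequence, $U^j\to U$ in $\X$ uniformly on $[0,T]$, and $\bu^j\to\bu$ in $L^2(0,T;H^1_0)$.
\end{lemma}

\pf The space $L^\infty(s,T;H^1)\cap H^1(s,T;L^2)$ embeds compactly in $C([0,1]\times[s,T])$; see \cite{Si}. So along a subsequence, $\bd^j\to\bd$ uniformly on $\overline{Q_T}$, and $(w^j,\Sigma^j)\to(w,\Sigma)$ uniformly for $t\ge s$, for every $s>0$. Also $(w_x^j,\Sigma^j)\rightharpoonup(w_x,\Sigma)$ in $L^2(Q_T)$. The flows $X^j$ are equicontinuous, by \eqref{J}, the convergence of $\rho_0^j$ in $L^1$, and $|X_t^j|\le\|u_x^j\|_2$. So we may assume that $X^j\to X$ uniformly. The curves $X(y,\cdot)$ are trajectories of $u$.

\step1 \emph{Convergence of the density.} By \eqref{ux}, in Lagrangian variables,
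\[
\dot J^j=B^jJ^j+A^j(J^j)^{1-\gamma},\qquad B^j=f(\bd^j)\cdot\Sigma^j+\tfrac12a(\bd^j)|h^j|^2,\quad A^j=a(\bd^j)(\rho_0^j)^\gamma\ge0.
\]
For $t\ge s$, the $B^j$ converge uniformly, and the $A^j$ converge in $L^\infty_tL^1_y$. Since $J^{1-\gamma}$ is nonincreasing in $J$, and $J^l\ge c$,
\[
D_t|J^j-J^l|\le\|B^j\|_\infty|J^j-J^l|+|B^j-B^l|J^l+C|A^j-A^l|.
\]
By \eqref{S1} and the Cauchy-Schwarz inequality, $\int_s^T\|B^j\|_\infty\le C+C\sqrt{\log(T/s)}$. By \eqref{lag}, $\int|J^j-1|\,dy\le Cs^{1/2}$ for $t\le s$. Hence
\[
\limsup_{j,l\to\infty}\ \sup_{t\le T}\int_0^1|J^j-J^l|\,dy\le Cs^{1/2}e^{C\sqrt{\log(T/s)}}.
\]
The right side tends to zero with $s$. So $J^j\to J=X_y$ in $C([0,T];L^1)$.

Define $\rho$ by $\rho\circ X=\rho_0/J$. If $t_j\to t$ and $\varphi\in C([0,1])$, then
\[
\int_0^1\sqrt{\rho^j(t_j)}\,\varphi\,dx=\int_0^1\sqrt{\rho_0^jJ^j(t_j)}\,\varphi(X^j(y,t_j))\,dy\to\int_0^1\sqrt{\rho(t)}\,\varphi\,dx.
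\]
The total masses converge as well, so $\sqrt{\rho^j(t_j)}\to\sqrt{\rho(t)}$ in $L^2$. The same argument applies to $\rho(t_j)$. Thus $\rho^j\to\rho$ in $C([0,T];L^1)$.

By Lemma \ref{pressure}, $p^j\rightharpoonup\rho^\gamma$ in $L^2(Q_T)$. The products $\rho^j\bu^j$ and $\rho^ju^j\bu^j$ converge in $L^1$ for $t\ge s$, and they are bounded in $L^\infty(0,T;L^1)$. We can therefore pass to the limit in \eqref{sys} and in the initial conditions. The limit is a weak solution, and it satisfies \eqref{S1}--\eqref{S2} by lower semicontinuity.

\step2 \emph{Convergence in the energy space.} For $t\ge s$ the densities are uniformly bounded and $w^j\to w$ uniformly. So $U^j\to U$ in $C([s,T];\X)$, and $\E(t)\le\E_0$ for $t>0$. Let $0<t_j\to0$, and let $(\tilde\rho_j,\tilde\bv_j,\tilde\n_j)$ be either the sequence $U^j(t_j)$ or the sequence $U(t_j)$. We must show that it converges to $U_0$ in $\X$.

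We know that $\tilde\rho_j\to\rho_0$ in $L^1$, that $\tilde\n_j\to\n_0$ uniformly, and that the upper limit of the energies is at most $\E_0$. Since $\|\Phi(t)-\Phi(0)\|_1\le Ct^{1/2}$, the momenta tend to $\sqrt{\rho_0}\,\bv_0$ in distributions. So any weak $L^2$ limit of $\tilde\bv_j$ equals $\bv_0$ on $\{\rho_0>0\}$. Each of the three parts of the energy therefore has lower limit at least its initial value, and consequently each part converges. This gives $\tilde\bv_j\to\bv_0$ in $L^2$ and $\iota(\tilde\n_j)\to\bd_0$ in $H^1$. By Scheff\'e's lemma it also gives $\Psi(\tilde\rho_j)\to\Psi(\rho_0)$ in $L^1$.

Hence $U\in C([0,T];\X)$, the convergence is uniform on $[0,T]$, and \eqref{dE} implies \eqref{EE}. Finally, \eqref{EE} gives $\int_0^T\D^j\to\int_0^T\D$. Since $\LL(\bd^j)\to\LL(\bd)$ uniformly and $\LL$ is positive definite, the weak convergence of $(\bu_x^j,r^j)$ in $L^2(Q_T)$ is strong. \eop

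The data allowed in Lemma \ref{strong} are dense in $\X$. To see this, truncate $\rho_0$ from above and below and mollify it, and approximate $\bv_0$ by functions in $C_c^\infty$. For the director, approximate $(\bd_0)_x$ in $L^2$ by functions in $C_c^\infty$, integrate, and apply $\pi$. Lemmas \ref{smooth}, \ref{strong} and \ref{compact} now give, for every $U_0\in\X$, a regular solution that satisfies Theorem \ref{main}(2).

\section{Uniqueness of weak solutions}

\begin{lemma}\label{unique}
A weak solution and a regular solution with the same data coincide.
\end{lemma}

\pf We use the index $1$ for the weak solution and the index $2$ for the regular one. Each is written in its own Lagrangian variables, and $\delta F=F_1-F_2$ is the difference at the same point $(y,t)$. By Lemma \ref{flow}, both Jacobians are comparable to $\bar J=1+t^{1/\gamma}\rho_0$. In particular $\theta=J_1/J_2$ is bounded above and below. Constants may depend on both solutions. Put
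\[
\|F\|^2=\int_0^1|F|^2J_1\,dy,\qquad\xi=\frac{\delta w_y}{J_1},\qquad\vartheta=\frac{\delta J}{J_1},\qquad k=k_1+k_2,\qquad\Lambda=\|\Sigma_2\|_\infty,
\]
\[
\G(t)=\int_0^1\M_1\delta w\cdot\delta w\,dy,\qquad\HH(t)=\int_0^t\big(\|\xi\|^2+\|\delta r\|^2\big).
\]
For the regular solution, \eqref{lag} gives $\dot h=r_x-u_xh$, and $t\|u_xh\|_2^2\le t\|u_x\|_\infty\|u_x\|_2\|h\|_4^2\le Ck$. So by \eqref{S1},
\[
\kappa:=k+t\Lambda^2+t\|\dot h_2\|^2+(\gamma-1)\Lambda\in L^1(0,T).
\]

\step1 \emph{Lower order terms.} We have $\delta J=\int_0^t\delta u_y$, and $\bar J$ is nondecreasing in $t$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{low}
\|\vartheta\|^2\le Ct\HH,\qquad\|\delta w\|_\infty\le\|\xi\|.
\end{equation}
From $\delta\bd_y=J_1\delta h+h_2\delta J$ and $\delta\bd=\int_0^t\delta r$ we get $\|\delta\bd\|_\infty^2\le C(\G+\HH)$.

Multiply \eqref{const} by $J$, take the difference of the two solutions, and divide by $J_1$. Since $\delta(Jp)=J_1p_2(\theta^{-\gamma}-\theta^{-1})$, the result is
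\begin{equation}\label{dS}
\delta\Sigma=\K(\bd_1)\xi+p_2H'(\theta)e_1+\mathcal F,\qquad H(\theta):=\int_1^\theta(s^{-1}-s^{-\gamma})\,ds\ge0,
\end{equation}
where
\[
|\mathcal F|\le C|\vartheta|\big(|\Sigma_2|+|h_2|^2\big)+C|\delta\bd|\big(|(w_2)_x|+|h_2|^2\big)+C|\delta h|\big(|h_1|+|h_2|\big).
\]
The pressure term in \eqref{dS} does not enter $\delta r$. So \eqref{k} and \eqref{low} give
\begin{equation}\label{F}
\|\mathcal F\|^2\le C\kappa(\G+\HH),\qquad\HH'\le C\|\xi\|^2+C\kappa(\G+\HH).
\end{equation}

\step2 \emph{The energy of the difference.} By \eqref{lag}, $D_t(\M_1\delta w)=\delta\Sigma_y-(0,D_t(h_2\delta J))$. For $t\ge s>0$, the function $h_2$ is bounded and $\dot h_2$ is square integrable. So Lemma \ref{chain} applies. It shows that $\G$ has a locally absolutely continuous representative on $(0,T]$, with
\[
\frac12\G'=-\int_0^1\delta\Sigma\cdot\delta w_y\,dy-\int_0^1\Big(\frac12\dot J_1|\delta h|^2+\delta\dot J\,h_2\cdot\delta h+\delta J\,\dot h_2\cdot\delta h\Big)dy.
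\]
By \eqref{low}, the second integral is at most $C\|\xi\|\big(k^{1/2}\G^{1/2}+t^{1/2}\|\dot h_2\|\HH^{1/2}\big)$ in absolute value. With \eqref{dS} and \eqref{F}, we obtain
\begin{equation}\label{G}
\frac12\G'+c\|\xi\|^2+\int_0^1p_2H'(\theta)\,\delta\dot J\,dy\le C\kappa(\G+\HH).
\end{equation}

\step3 \emph{The pressure.} We have $\delta\dot J=J_2\dot\theta+(\theta-1)\dot J_2$ and $D_t(J_2p_2)=(1-\gamma)p_2\dot J_2$. Hence
\begin{equation}\label{pid}
p_2H'(\theta)\,\delta\dot J=D_t\big(J_2p_2H(\theta)\big)+p_2\dot J_2\big[(\gamma-1)H(\theta)+(\theta-1)H'(\theta)\big].
\end{equation}
The square bracket lies between $0$ and $C(\gamma-1)\vartheta^2$. So we need only a lower bound for $\dot J_2$, and \eqref{ux} gives $\dot J_2\ge-C\Lambda J_2$. Put $\mathcal P=\int_0^1J_2p_2H(\theta)\,dy$. From $p_2\le C/t$ and \eqref{low} we get
\[
0\le\mathcal P\le C\HH,\qquad\int_0^1p_2H'(\theta)\,\delta\dot J\,dy\ge\mathcal P'-C(\gamma-1)\Lambda\HH.
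\]
Combining this with \eqref{F} and \eqref{G}, we find for a small constant $c_1>0$ that
\begin{equation}\label{gron}
\mathcal Z:=\tfrac12\G+\mathcal P+c_1\HH\quad\mbox{satisfies}\quad\mathcal Z'\le C\kappa\mathcal Z\ \mbox{ on }(0,T).
\end{equation}

\step4 \emph{The initial time.} We claim that $\|\delta Z\|^2\le Ct$. Recall that $\delta Z=\int_0^t\delta\Sigma$. If $\gamma>1$, we use $\bar J(t)\le(t/s)^{1/\gamma}\bar J(s)$ to get
\[
\|\delta Z(t)\|\le C\int_0^t(t/s)^{1/(2\gamma)}\|\delta\Sigma(s)\|\,ds\le Ct^{1/2}.
\]
If $\gamma=1$, then $\int|\delta Z|^2dy\le Ct$ by the Cauchy-Schwarz inequality, and $t\int\rho_0|\delta Z|^2dy\le Ct$ because $\delta Z$ is bounded. This proves the claim.

Since $\delta Z_y=\M_1\delta w+(0,h_2\delta J)$, for a.e. $t$ we have
\[
\G=-\int_0^1\big(\delta Z\cdot\delta w_y+\delta J\,h_2\cdot\delta h\big)dy\le Ct^{1/2}\|\xi\|.
\]
So $\G^2/t\in L^1(0,T)$, and $\G(t_j)\to0$ along some sequence $t_j\to0$. Then $\mathcal Z(t_j)\to0$, and \eqref{gron} gives $\mathcal Z\equiv0$. Thus $\delta w=0$ and $\delta r=0$. It follows that $X_1=X_2$, and the two solutions agree in Eulerian variables. \eop

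\noindent{\bf Proof of Theorem \ref{main}.} Parts (1) and (2) follow from Section 5 and Lemma \ref{unique}. In particular, every weak solution is regular. In part (3), Lemma \ref{compact} shows that every subsequence has a further subsequence which converges to a weak solution with data $U_0$. By uniqueness, the whole sequence converges. \eop

\section{Density bounds and large time behavior}

\noindent{\bf Proof of Theorem \ref{second}.} Part (1) is Lemma \ref{flow}, since \eqref{EE} gives $M=C(\E_0,T)$.

The first assertion of (2) is Lemma \ref{pressure}. By \eqref{J}, the integral $\iint_{Q_T}\rho^q$ is comparable to
\[
\int_0^1\rho_0^q\int_0^T(1+t^{1/\gamma}\rho_0)^{1-q}\,dt\,dy=\int_0^1\rho_0^{q-\gamma}\int_0^{T\rho_0^\gamma}(1+\tau^{1/\gamma})^{1-q}\,d\tau\,dy.
\]
For $q>2\gamma\ge\gamma+1$, the last inner integral is bounded, and it is bounded below where $\rho_0\ge1$. This proves (2).

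Part (3) for $t\le1$ follows from Lemma \ref{flow}, \eqref{S1} and \eqref{hinf}. For $t>1$ we apply this case to the solution with data $U(t-1)$, whose energy is at most $\E_0$.

For (4), let $t\ge1$, so that $\rho\le C$. Since mass is conserved, $\tilde\E=\E-\Psi(\bar\rho)$ is comparable to $\|\rho-\bar\rho\|_2^2+\|\sqrt\rho\,\bu\|_2^2+\|h\|_2^2$. The vector $h$ is tangent to $\N$, so $\frac12(|h|^2)_x=h\cdot(h_x-\nabla^2\pi(\bd)(h,h))$. As $h(0,t)=0$, \eqref{sys} gives $\|h\|_\infty^2\le C\D$. Therefore
\[
\|\sqrt\rho\,\bu\|_2^2+\|h\|_2^2+\|S+pe_1\|_2^2+\|\bd_t\|_2^2\le C\D.
\]
To control the density we add the usual cross term to the energy (cf. \cite{SZ}). The function $\Theta=\int_0^x(\rho-\bar\rho)$ is Lipschitz, vanishes at $x=0,1$, and satisfies $\Theta_t=-\rho u$. Testing the equation of $\rho u$ with it gives
\[
\frac d{dt}\int_0^1\rho u\Theta=\int_0^1\Big((\rho^\gamma-\bar\rho^\gamma)(\rho-\bar\rho)-\bar\rho\rho u^2-(S\cdot e_1+p)(\rho-\bar\rho)\Big)\ge c\|\rho-\bar\rho\|_2^2-C\D.
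\]
For small $\ve>0$, the functional $\mathcal L=\tilde\E-\ve\int_0^1\rho u\Theta$ is thus comparable to $\tilde\E$ and satisfies $\mathcal L'\le-c\mathcal L$. Hence $\tilde\E(t)+\int_t^\infty\D\le Ce^{-ct}$. Summing over unit time intervals, we get $\int_t^\infty\|\bd_t\|_2\le Ce^{-ct/2}$. So $\bd(t)$ converges exponentially in $L^2$. Since $\|h\|_2$ also decays exponentially, the limit is a constant in $\N$ and the convergence holds in $H^1$. This proves (4). \eop

\end{document}
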